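\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newcommand{\rr}{\mathbb{R}}
\newcommand{\zz}{\mathbb{Z}}
\newcommand{\ff}{\mathbb{F}}
\newcommand{\leg}{\Lambda}
\newcommand{\HH}{\mathcal{H}}
\newcommand{\rH}{\overline{\mathcal{H}}}
\newcommand{\dfn}[1]{\textbf{#1}}
\DeclareMathOperator{\Free}{Free}
\DeclareMathOperator{\Tors}{Tors}
\DeclareMathOperator{\coker}{coker}
\DeclareMathOperator{\rk}{rk}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem*{ques}{Question}
\numberwithin{equation}{section}

\begin{document}

\title[Generating Family Homology over the Integers]{Generating Family Homology over the Integers: Constructions and Geography}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
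For every $n\geq 2$ and $c\geq 1$, we determine which graded abelian groups occur as the integral generating family cohomology of a Legendrian submanifold with $c$ components in $\rr^{2n+1}$, or in the $1$-jet space of a closed orientable $n$-manifold. The only constraints come from duality. For Legendrian knots in $\rr^3$, in contrast, we find an arithmetic obstruction to torsion in linearized contact homology that goes beyond duality. This disproves a conjecture of Bourgeois and Connolly.
\end{abstract}

\maketitle

\section{Introduction}

Generating family cohomology \cite{FR,Tra} and linearized contact homology \cite{Che} attach graded groups to Legendrian submanifolds, and both obey a duality \cite{EES,ST}. Bourgeois, Sabloff, and Traynor \cite[Theorem 1.2]{BST} showed that duality is the only constraint on the generating family cohomology of a \emph{connected} Legendrian of dimension $n\geq 2$, provided that the coefficients lie in a \emph{field}. This paper removes both restrictions, and then examines what happens when $n=1$.

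\subsection{Geography}

\begin{ques}[Integral Geography]
Given a finitely generated graded abelian group $G^*$ and an integer $c\geq 1$, is there a closed Legendrian $\leg\subset J^1M$ with $c$ components and a linear-at-infinity generating family $f$ such that $GH^*(f;\zz)\simeq G^*$?
\end{ques}

Write $G_k=\Free(G^k)\oplus\Tors(G^{k+1})$ for the homology groups that correspond to $G^*$ under the universal coefficient theorem. We call $G^*$ \dfn{$c$-compatible} in dimension $n$ if
\begin{enumerate}
\item[(C1)] $G^k\simeq G_{n-1-k}$ for all $k>n$, and
\item[(C2)] $G^n\simeq\zz\oplus A$ for a group $A$ that fits into some exact sequence
\[ G^{n-1}\to G_0\to\zz^{c-1}\to A\to G_{-1}\to 0.\]
\end{enumerate}
When $c=1$, condition (C2) says that $G^n\simeq\zz\oplus G_{-1}$ and that $G_0$ is a quotient of $G^{n-1}$. The integral form of duality shows that these conditions are necessary.

\begin{thm}\label{thm:compatible}
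Let $M$ be $\rr^n$ or a closed orientable $n$-manifold. If $\leg\subset J^1M$ has $c\geq1$ components and a linear-at-infinity generating family $f$, then $GH^*(f;\zz)$ is $c$-compatible.
\end{thm}

Our main result is the converse.

\begin{thm}\label{thm:geography}
Let $n\geq 2$ and $c\geq 1$, and let $M$ be $\rr^n$ or any closed $n$-manifold. Every $c$-compatible group is isomorphic to $GH^*(f;\zz)$ for a linear-at-infinity generating family $f$ of an embedded Legendrian $\leg\subset J^1M$ with $c$ components.
\end{thm}

The geography theorem of \cite{BST} follows by taking $c=1$ and $G^*$ free. Later work has mostly concerned contact homology. With $\zz/2$ coefficients, the bilinearized geography was found by Bourgeois and Galant \cite{BG} and studied for links by Strako\v{s} \cite{Str}. Over $\zz$, Golovko \cite{Gol} realized an arbitrary finitely generated group in one degree of linearized homology when $n=3$ or $n\geq5$. Tanaka and Traynor \cite{TT} obtained generating families with varied integral homology by letting the base $M$ vary. In Theorem~\ref{thm:geography} the base is fixed and all degrees are prescribed at once.

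For knots in $\rr^3$, duality is again the only constraint with $\zz/2$ coefficients \cite{MS}, and integral torsion was discovered by Lipshitz and Ng \cite{LN}. Bourgeois and Connolly \cite[Theorem 1.1]{BC} then realized every graded group allowed by duality as a linearized contact homology, up to an extra summand $\zz^{2d}$ in degree $0$. They conjectured that one can take $d=0$. This would be the analogue of Theorem~\ref{thm:geography} for $n=1$, and it is false.

\begin{thm}\label{thm:knots}
Let $k\geq3$, and let $m>0$ have an odd prime factor. No Legendrian knot in $\rr^3$ has a $\zz$-valued augmentation $\varepsilon$ with
\[ LCH_j^\varepsilon\simeq\begin{cases}\zz & j=1,\\ \zz/m & j=k,\ -k-1,\\ 0&\text{otherwise.}\end{cases}\]
\end{thm}

These groups are allowed by duality. We do not determine the full geography for $n=1$. We also claim Theorem~\ref{thm:knots} only for contact homology: to transfer it to generating families, one needs an integral version of the mod $2$ isomorphism of \cite{FR}.

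\subsection{Constructions}

Theorem~\ref{thm:geography} rests on three constructions.
\begin{description}
\item[Linked Saucers (Proposition~\ref{prop:saucers})] Two flying saucers can be linked so that their mixed homology is any finitely generated group.
\item[Cones (Proposition~\ref{prop:cone})] The generating families of the two saucers can be joined along any cocycle. This produces the extensions in (C2).
\item[Handle Attachment (Theorem~\ref{thm:surgery})] Surgery can be performed along any framed sphere that satisfies a homotopical condition, and its effect on integral homology is that of attaching a cell along the sphere.
\end{description}
The scheme of linking two spheres, shifting their indices, and taking connected sums comes from \cite{BST}. The third construction builds on the surgeries of \cite{BST,DR}. It is also close to the flexible fillings of \cite{EGL} and to Li's extension theorem for generating families \cite{Li}. We give a direct proof, since we need to identify the attaching class.

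\subsection*{Plan of the Paper}

Section~\ref{sec:background} fixes notation and records duality over $\zz$. The first two constructions occupy Section~\ref{sec:basic}, and the third occupies Section~\ref{sec:surgery}. Section~\ref{sec:3d}, which can be read independently, proves Theorem~\ref{thm:knots}. Theorems~\ref{thm:compatible} and~\ref{thm:geography} are proved in Section~\ref{sec:geo}.

\section{Background Notions}\label{sec:background}

Coefficients are in $\zz$ unless stated otherwise. General references are \cite{BST,FR,ST}.

\subsection{Generating Families}

A function $f(x,\eta)$ on $M\times\rr^N$ for which $0$ is a regular value of $\partial_\eta f$ \dfn{generates} the Legendrian
\[\leg=\{(x,\partial_xf,f):\partial_\eta f=0\},\]
which we require to be closed and embedded. The family $f$ is \dfn{linear-at-infinity} if it equals a nonzero linear function of $\eta$ outside a compact set. On $E=M\times\rr^{2N}$, put $\delta(x,\eta,\tilde\eta)=f(x,\tilde\eta)-f(x,\eta)$ and $\delta^a=\{\delta\leq a\}$. For large $\omega$ and small $\epsilon>0$, one sets
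\[GH^k(f)=H^{k+N+1}(\delta^\omega,\delta^\epsilon),\qquad GH_k(f)=H_{k+N+1}(\delta^\omega,\delta^\epsilon).\]
We will compute with the \dfn{total homology}, which we grade by
\[\HH_j(f)=H_{j+N}(\delta^\omega,\delta^{-\epsilon})=H_{j+N}(E,\{\delta<0\}).\]
If $f_1$ and $f_2$ generate disjoint Legendrians, their \dfn{mixed homology} is
\[\HH_j(f_1,f_2)=H_{j+N}\bigl(E,\{f_2(x,\tilde\eta)-f_1(x,\eta)<0\}\bigr).\]

We use the following standard facts \cite{Che96,FR,ST}. The groups of $f$ are unchanged by fiber-preserving diffeomorphisms and by stabilization with a nondegenerate quadratic form. A stabilization of a linear-at-infinity family becomes linear-at-infinity after such a diffeomorphism. Finally, after stabilization, any Legendrian isotopy of $\leg$ lifts to a path of linear-at-infinity families, along which the groups are constant.

Call a path of functions $F_t$ on $E$ \dfn{controlled} if $|dF_t|$ has a positive lower bound outside a fixed compact set and $|\partial_tF_t|$ grows at most linearly. Morse theory applies to each $F_t$. If $a$ is a regular value of every $F_t$, then the vector field $-\partial_tF_t\,\nabla F_t/|\nabla F_t|^2$, cut off near the level $a$, is complete, and it carries $\{F_0<a\}$ to $\{F_t<a\}$. All deformations of difference functions below are controlled.

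\subsection{Duality}

The critical set of $\delta$ at level $0$ is a Morse-Bott copy of $\leg$ of index $N$ inside the diagonal $\{\eta=\tilde\eta\}$. Since $\delta$ vanishes on the diagonal, the map $\tilde\eta-\eta$ trivializes the negative normal bundle. The Thom isomorphism therefore gives a map
\[\iota:H_j(\leg)\simeq H_{j+N}(\delta^\epsilon,\delta^{-\epsilon})\to\HH_j(f).\]
It sends a cycle to the family of small negative disks over that cycle, and it is compatible with the invariance isomorphisms above. The next result is the integral form of the duality theorems of \cite{BST,ST}.

\begin{prop}\label{prop:duality}
Let $M$ be orientable and let $f$ be linear-at-infinity.
\begin{enumerate}
\item $GH^k(f)\simeq\HH_{n-k}(f)$ for all $k$.
\item There is an exact sequence
\[\cdots\to H_j(\leg)\xrightarrow{\iota}\HH_j(f)\to GH_{j-1}(f)\to H_{j-1}(\leg)\to\cdots.\]
\item There is a homomorphism $\deg:\HH_0(f)\to\zz$ with $\deg\iota[p]=1$ for all $p\in\leg$.
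\end{enumerate}
\end{prop}

\begin{proof}
Since $E$ is orientable, the Morse complexes of $\delta$ and $-\delta$ are dual. Exchanging $\eta$ and $\tilde\eta$ turns $-\delta$ into $\delta$, so
\[H^{k+N+1}(\delta^\omega,\delta^\epsilon)\simeq H_{n-k+N-1}(\delta^{-\epsilon},\delta^{-\omega}).\]
Deforming $f$ to a linear function shows that $(E,\delta^{-\omega})$ is acyclic. The right side is thus $H_{n-k+N}(E,\delta^{-\epsilon})$, which proves (1). Part (2) is the sequence of the triple $(\delta^\omega,\delta^\epsilon,\delta^{-\epsilon})$. For (3), take the map induced by
\[\tilde\eta-\eta:(E,\{\delta<0\})\to(\rr^N,\rr^N\setminus0).\qedhere\]
\end{proof}

The \dfn{reduced homology} $\rH_*(f)$ is $\ker(\deg)$ in degree $0$ and $\HH_*(f)$ in other degrees. Thus $\HH_0(f)\simeq\zz\oplus\rH_0(f)$ when $\leg\neq\emptyset$.

\section{Basic Constructions}\label{sec:basic}

In this section and the next, $M=\rr^n$.

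\subsection{Cubic Families and Sums}

Let $\phi:\rr^n\to[-1,\infty)$ equal $-1$ outside a compact set, and put
\[f_\phi(x,w)=\tfrac13w^3-\phi(x)w,\qquad L_\phi=\{w^2\leq\phi(x)\}\subset\rr^{n+1}.\]
If $0$ is a regular value of $\phi$, this \dfn{cubic family} generates an embedded copy of $\partial L_\phi$; compare the doubling construction in \cite{ACGK}. The domain $L_\phi$ is the product of $\{\phi\geq0\}$ with an interval, with corners rounded.

To make $f_\phi$ linear-at-infinity, let $\ell(w)=\frac13w^3+w$. Replace $f_\phi$ by $\ell(w)-(\phi+1)\beta(w)$, where $\beta$ has compact support, $\beta'\leq1$, and $\beta(w)=w$ on a large interval. Then use $\ell$ as the fiber coordinate. The linear path to this cut-off creates no fiber critical points and changes none of our groups, so we pass freely between the two versions.

Write $w=\bar w-\tau$, $\tilde w=\bar w+\tau$, and $y=(x,\bar w)$. The difference function of $f_\phi$ is
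\begin{equation}\label{eq:cubic}
\delta=\tfrac23\tau^3+2\psi(y)\tau,\qquad\psi(y)=\bar w^2-\phi(x).
\end{equation}

\begin{lem}\label{lem:cubic}
$\HH_*(f_\phi)\simeq H_*(L_\phi)$, and $\iota$ is induced by $\partial L_\phi\subset L_\phi$.
\end{lem}

\begin{proof}
The set $\{\delta<0\}$ is the disjoint union of a contractible part, where $\tau<0$, and a part that projects onto the interior of $L_\phi$ with interval fibers. Hence $H_{j+1}(E,\{\delta<0\})\simeq H_j(L_\phi)$. The negative disk at $p\in\partial L_\phi$ is an arc from the first part to a point of the second part near $p$.
\end{proof}

The following sum of generating families is taken from \cite{ST}.

\begin{lem}\label{lem:sum}
Let $f_1$ and $f_2$ be linear-at-infinity families with the same fiber dimension $N\geq2$ that generate disjoint Legendrians. The union has a linear-at-infinity family $f$ with
\[\HH_*(f)\simeq\HH_*(f_1)\oplus\HH_*(f_2)\oplus\HH_*(f_1,f_2)\oplus\HH_*(f_2,f_1),\]
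and $\iota$ is the sum of the maps $\iota$ into the first two summands.
\end{lem}

\begin{proof}
After affine changes of the fibers, $f_1-\eta_1$ is supported in $\{\eta_2<0\}$ and $f_2-\eta_1$ is supported in $\{\eta_2>0\}$. Let $f=f_1+f_2-\eta_1$. Cut $E$ into quadrants along $\eta_2=0$ and $\tilde\eta_2=0$. On these walls $\delta$ is affine and nonconstant in $\eta_1$ or in $\tilde\eta_1$, so the walls carry no relative homology. By Mayer-Vietoris, $\HH_*(f)$ is the sum of the groups of the quadrants. On each quadrant, $\delta$ is one of the functions $f_j(x,\tilde\eta)-f_i(x,\eta)$, and by the same argument the other three quadrants contribute nothing to the homology of that function. The negative disks along the two Legendrians lie in the quadrants with $i=j$.
\end{proof}

\subsection{Linked Saucers}

For the rest of this section, fix $n\geq2$ and a complex
\[K=\bigl(\zz^l\xrightarrow{\ D\ }\zz^g\bigr)\]
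in degrees $2$ and $1$, where $D$ is a rectangular diagonal matrix. Fix also a cocycle $\alpha:\zz^l\to\zz$.

\begin{prop}\label{prop:saucers}
There exist a cubic family $f_1$, a function $f_2$ such that $f_2-f_1$ is a positive constant outside a compact set, and a compactly supported map $s:\rr^{n+1}\to\rr^2$ without zeros on $\{f_2\leq f_1\}$, with the following properties.
\begin{enumerate}
\item The $f_i$ generate disjoint embedded spheres, and $\rH_*(f_i)=0$.
\item The chain complex defining $\HH_*(f_1,f_2)$ is homotopy equivalent to $K$, and $\HH_j(f_2,f_1)\simeq H^{n+1-j}(K)$.
\item The map $(\tilde w-w,s(x,\tilde w))$ pulls a generator of $H^3(\rr^3,\rr^3\setminus0)$ back to the class that corresponds to $\pm[\alpha]\in H^2(K)$ under this equivalence.
\end{enumerate}
\end{prop}

\begin{proof}
We first obtain (2) and (3) for the boundary of a handlebody and a small push-off. We then fill in the holes by very thin membranes.

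Choose $\phi$ so that $L=L_\phi$ is a boundary connected sum of $g$ copies of $S^1\times D^n$. Choose $l$ disjoint circles in $\partial L$, one for each column of $D$. If the column has an entry $m\neq0$, the circle runs $m$ times around the corresponding handle; for $n=2$, use an $(m,1)$ torus curve. Otherwise it bounds a small disk. Join the circles by arcs to form a connected graph $\Gamma$ for which $H_1(\Gamma)\to H_1(L)$ is $D$. Then $C_*(L,\Gamma)\simeq K$.

Let $h:\rr^{n+1}\to\rr$ equal $1$ outside a compact set, with $\{h\leq0\}$ a regular neighborhood of $\Gamma$ that meets $\partial L$ in a regular neighborhood $R$ of $\Gamma$. Let $s$ have no zeros on $\{h\leq0\}$, with winding class $\alpha\in H^1(\Gamma)$ there. We may assume that $0$ is a regular value of the restrictions of $h$ to $\partial L$, to $\{w=0\}$, and to their intersection. Now precompose $h$ with a map of the $w$-axis that collapses a tiny interval about $0$. This preserves the properties above and makes
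\[h(x,w)=h_0(x)\quad\text{for }|w|\leq\mu_0,\]
where $\mu_0>0$. We consider the pair $f_\phi$, $f_\phi+\kappa h$ for small $\kappa>0$.

\emph{Step 1: The mixed homology.} The mixed difference function is $\delta+\kappa h(x,\bar w+\tau)$, with $\delta$ as in \eqref{eq:cubic}. Deform it through $\delta+\kappa h(x,\bar w+t\tau)$ to $\delta+\kappa h(y)$. For this step only, also change $h$ by a $C^0$-small homotopy, fixed on $\partial L$, so that it is constant along the lines of a collar of $\partial L$ parametrized by $\psi$.

For small $\kappa$, zero is a regular value throughout these deformations. Indeed, $\delta$ is Morse-Bott along $\partial L\times\{0\}$. A critical point with value $0$ would thus lie within $O(\kappa)$ of this manifold, where $\delta=O(\kappa^2)$. As $\kappa\to0$, such points would accumulate at a critical point of $h|_{\partial L}$ with value $0$, and there is none.

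Let $B=\{\delta+\kappa h(y)<0\}$, $\tau_0=-\max(-\psi,0)^{1/2}$, and $\nu=\frac43|\tau_0|^3$. For fixed $y$, the cubic \eqref{eq:cubic} increases on $(-\infty,\tau_0]$ to the value $\nu$, then decreases to $-\nu$, and then increases. Hence $B^-=B\cap\{\tau\leq\tau_0\}$ is contractible, and $B^+=B\cap\{\tau\geq\tau_0\}$ projects with interval fibers onto $P=\{\kappa h<\nu\}$. The intersection $B^+\cap B^-$ is a copy of $P_0=\{\kappa h<-\nu\}$.

The sets $P$ and $P_0$ agree outside $L$. For small $\kappa$, moving along collar lines shows that $(P\cap L,P_0\cap L)\simeq(L,R)$. Excision now gives chain equivalences
\[C_{*+1}(E,B)\simeq C_*(B,B^-)\simeq C_*(P,P_0)\simeq C_*(L,R)\simeq K.\]
Reversing the order of the two families replaces $h$ by $-h$. The mixed homology is then $H_j(L,\overline{\partial L\setminus R})$, which is $H^{n+1-j}(L,R)$ by Lefschetz duality.

Throughout the deformations, a point of the negative set with $\tau=0$ has $s\neq0$. So the class in (3) is that of the map $(\tau,s(y)):B\to\rr^3\setminus0$. If $\tau_0\leq\tau\leq0$ at a point of $B$, then $\delta\geq0$ there, so $h<0$ and $s\neq0$. Our map is therefore homotopic to $(\tau-\tau_0,s(y))$, which sends $B^\pm$ to the two half-spaces. By naturality of the Mayer-Vietoris sequence, its class is, up to sign, the coboundary in $H^2(L,R)$ of the winding class of $s|_R$. This is $[\alpha]$.

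\emph{Step 2: Filling in the holes.} Fix $\kappa$, and let $0<\mu\ll\kappa$. Choose $\phi'\geq\phi$ such that:
\begin{itemize}
\item $\phi'=\phi$ near infinity and on $\{\phi\geq\mu^2\}$, and $\phi'\leq\mu^2$ elsewhere;
\item $0$ is a regular value of $\phi'$, and $\{\phi'\geq0\}$ is a large ball;
\item $|d\phi'|$ is bounded independently of $\mu$.
\end{itemize}
For instance, smooth $\max(\phi,\mu^2/2)$ on a large ball and let it decrease radially outside. Let $\phi_t$ be the linear path from $\phi$ to $\phi'$.

Over $\{\phi\leq\mu^2\}$, a fiber critical point of $f_{\phi_t}+\kappa h$ has $w^2\leq\mu^2+O(\kappa)<\mu_0^2$. Hence $h=h_0$ near it, and $|w|\leq\mu$. Over this region, the sets generated by $f_{\phi_t}$ and $f_{\phi_t}+\kappa h$ thus lie within $O(\mu)$ of the zero section and of the $1$-jet of $\kappa h_0$, respectively. They are disjoint, because $0$ is a regular value of $h_0$. Nothing changes over the rest of $\rr^n$. So $0$ remains a regular value of the mixed difference functions, and (2) and (3) hold for $f_1=f_{\phi'}$ and $f_2=f_{\phi'}+\kappa h$.

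Lemma~\ref{lem:cubic} gives (1) for $f_1$. It also gives (1) for $f_2$, since the path $f_1+t\kappa h$ generates a Legendrian isotopy. Indeed, over $\{\phi<\mu_0^2/2\}$ this path translates by the $1$-jet of $t\kappa h_0$, and over $\{\phi\geq\mu_0^2/4\}$ it slightly perturbs two nondegenerate sheets with distinct values.
\end{proof}

\subsection{Cones}

\begin{prop}\label{prop:cone}
Suppose that $(D,\alpha):\zz^l\to\zz^g\oplus\zz$ is injective. The link of Proposition~\ref{prop:saucers} has a linear-at-infinity family $f$ whose reduced homology vanishes except for
\[\rH_0(f)\simeq\coker(D,\alpha),\qquad\rH_n(f)\simeq H^2(K),\qquad\rH_{n+1}(f)\simeq H^1(K).\]
\end{prop}

\begin{proof}
Apply the same cut-off to $f_1$ and $f_2$, so that $f_1=\ell(w)$ near infinity. Scale $s$ so that $f_2-f_1+\frac12|s|^2>0$. For $\xi\in\rr^2$, let $\Theta(\xi)=\xi-\chi(\xi)s(x,w)$, where $\chi$ is a slowly varying bump function equal to $1$ on a large ball. Then $\Theta$ is a diffeomorphism of $\rr^2$ for each $(x,w)$. The functions
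\[a=f_1-|\xi|^2,\qquad b=f_2+|\Theta(\xi)|^2\]
are equivalent to stabilizations of $f_1$ and $f_2$, and $b-a$ has a positive lower bound.

Let $q:\rr\to\rr$ be a bounded function whose only critical points are a nondegenerate local minimum $q(0)=0$ and a nondegenerate local maximum $q(1)=1$. Let $o$ be nonincreasing, zero on $[-1,2]$, and of slope $-1$ near $\pm\infty$. Define
\[f(x;w,\xi,r)=a+(b-a)q(r)+o(r).\]
The derivative $\partial_rf$ vanishes only at $r=0$ and $r=1$, where $f$ equals $a$ and $b$. Hence $f$ generates the link, with $N=4$.

For $(x,w)$ outside a compact set, $f$ has the form $\ell(w)+F(\xi,r)$, and the difference $f-\ell-F$ is bounded everywhere. The $(\xi,r)$-derivative of any convex combination of $f$ and $\ell+F$ is bounded below for large $(\xi,r)$: use $\partial_r$ when $r$ is away from $0$ and $1$, and $\partial_\xi$ otherwise. We may therefore cut off the difference slowly in $(\xi,r)$ without changing the link or the homology. Using $\ell+F$ as a fiber coordinate then makes the family linear-at-infinity.

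We compute with the formula for $f$ above. Cut $E$ along $\tilde r=1$. The half $\tilde r\geq1$ has no relative homology, since $\delta$ decreases to $-\infty$ in $\tilde r$ there. The other half retracts to $\tilde r=0$ without increasing $\delta$. In the same way, the half $r\leq0$ has no relative homology, and the half $r\geq0$ retracts to $r=1$.

For a function $\Delta$ of $(x,w,\xi,\tilde w,\tilde\xi)$, let $C(\Delta)$ be the chain complex of its domain relative to $\{\Delta<0\}$. Two applications of Mayer-Vietoris identify $C_*(E,\{\delta<0\})$ with the total complex of
\[C(\tilde b-a)\to C(\tilde a-a)\oplus C(\tilde b-b)\to C(\tilde a-b).\]
Here a tilde denotes evaluation at $(x,\tilde w,\tilde\xi)$, the maps come from inclusions, and the three terms are shifted up by $2$, $1$, and $0$. In the grading of $\HH_*(f)$, Proposition~\ref{prop:saucers} identifies the terms as follows:
\begin{itemize}
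\item the first is $K$, placed in degrees $1$ and $0$;
\item the second is $\zz^2$ in degree $0$;
\item the third has homology $H^2(K)$ in degree $n$ and $H^1(K)$ in degree $n+1$.
\end{itemize}
As $n\geq2$, the homology is the direct sum of that of the third term and that of the cone on the first map.

By Proposition~\ref{prop:duality}(3), both summands of the second term are identified with $\zz$ by the map $(\tilde w-w,\tilde\xi-\xi)$ to $(\rr^3,\rr^3\setminus0)$. The set $\{\tilde b-a<0\}$ retracts onto its part where $\xi=0$ and $\tilde\xi=s(x,\tilde w)$. By Proposition~\ref{prop:saucers}(3), both components of the first map are therefore homotopic to $\pm\alpha$. The cone is thus equivalent to $(D,\alpha,\alpha):\zz^l\to\zz^g\oplus\zz^2$, whose homology is $\zz\oplus\coker(D,\alpha)$ in degree $0$.
\end{proof}

\section{Attaching Handles}\label{sec:surgery}

\subsection{Admissible Spheres and Handle Attachment}

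Let $\mathcal Q$ be the space of pairs $(q,e)$, where $q$ is a quadratic form on $\rr^n\times\rr^N$ with $\partial_\eta q$ surjective, and $e:\rr^n\to\ker\partial_\eta q$ is an isomorphism. Such a pair determines a \dfn{Lagrangian frame} $(x,\partial_xq)\circ e:\rr^n\to\mathbb C^n$.

For $1\leq k\leq n$, a \dfn{framed sphere} $S$ is an embedding into $\leg$ of a neighborhood of the unit sphere $S^{k-1}\subset\rr^k\subset\rr^n$. Its derivative and the Hessian of $f$ define a map $S^{k-1}\to\mathcal Q$. We call $S$ \dfn{admissible} if this map extends over $D^k$. The condition is preserved by stabilization, by fiber-preserving diffeomorphisms, and along paths of generating families. We need two sources of admissible spheres.
\begin{enumerate}
\item[(A1)] Any two points of $\leg$ have an admissible framing, since the space of forms $q$ is connected.
\item[(A2)] For a cubic family, $(q,e)\mapsto(e,\nabla\partial_wq)$ is a homotopy equivalence $\mathcal Q\to GL_{n+1}(\rr)$, and $\pi_{k-1}GL_{n+1}(\rr)$ is in the stable range. Thus $S\subset\partial L_\phi$ is admissible exactly when its stable framing as a submanifold of $\rr^{n+1}$ extends over a disk.
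\end{enumerate}

\begin{thm}\label{thm:surgery}
Let $f$ be a linear-at-infinity family for $\leg\subset J^1\rr^n$, and let $S$ be an admissible $(k-1)$-sphere. The result of surgery on $S$ has a Legendrian embedding with a linear-at-infinity family $f'$ such that:
\begin{enumerate}
\item There are maps $\HH_j(f)\to\HH_j(f')$ that are isomorphisms for $j\neq k-1,k$ and fit into an exact sequence
\[0\to\HH_k(f)\to\HH_k(f')\to\zz\xrightarrow{\iota[S]}\HH_{k-1}(f)\to\HH_{k-1}(f')\to0.\]
For $k=1$, the class $[S]$ is the difference of the two points.
\item These maps commute with $\iota$ on cycles disjoint from $S$, and admissible spheres disjoint from $S$ remain admissible.
\end{enumerate}
\end{thm}

The proof fills the rest of the section. Write $x=(u,v)\in\rr^k\times\rr^{n-k}$ and $\phi=|u|^2-|v|^2-1$. Our model is the Legendrian $\leg_0$ generated by $f_\phi=\frac13w^3-\phi w$. It meets the disk $\Delta=\{|u|\leq1,\ v=0\}$ of the zero section exactly in $\partial\Delta$. Frame this sphere by using $1+2w$ as the radial coordinate. Its Lagrangian frames are then the boundary values of
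\[\lambda_0(u)=\exp\bigl(-\tfrac{\pi i}{2}uu^T\bigr),\qquad u\in\Delta.\]

\subsection{Moving the Sphere into Standard Position}

By the Legendrian neighborhood theorem, the framing of $S$ extends to a coorientation-preserving contact embedding $\Phi$ of a neighborhood of $\partial\Delta$ with $\Phi^{-1}(\leg)=\leg_0$. Identify all contact planes with $\mathbb C^n$. Admissibility provides a disk in $\mathcal Q$, whose Lagrangian frames $\lambda$ satisfy $d\Phi\circ\lambda_0=\lambda$ on $\partial\Delta$. The group of conformally symplectic matrices with positive factor acts transitively on Lagrangian frames, with contractible stabilizers. Hence $d\Phi|_{\partial\Delta}$ extends to a family $T$ of such matrices over $\Delta$ with $T\lambda_0=\lambda$.

Gromov's $h$-principle \cite{EM} says that a formal Legendrian immersion that is genuine near a closed subset is homotopic, relative to that subset, to a Legendrian immersion. Apply it to $T|_{\rr^n}$ on a neighborhood of $\Delta$ in the zero section. Since $k+n<2n+1$, a generic such immersion embeds $\Delta$ with its interior disjoint from $\leg$. The neighborhood theorem now extends $\Phi$ to a contact embedding of a neighborhood of $\Delta$, with $\Phi^{-1}(\leg)=\leg_0$ and with $d\Phi$ homotopic to $T$ relative to $\partial\Delta$.

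The disk $\Delta$ is star-shaped for the contact dilations of $J^1\rr^n$. Conjugating by these dilations, as in the contact disk theorem \cite[Section 2.6]{Gei}, shows that $\Phi$ agrees near $\Delta$ with the time-one map of a compactly supported contact isotopy. Apply the inverse isotopy to $\leg$ and to the frames $\lambda$ along $\Phi(\Delta)$. Lift it to a path of generating families, and add the Hessians of that path to our disk in $\mathcal Q$ as a collar. We may thus assume:
\begin{enumerate}
\item[($*$)] $\leg=\leg_0$ near $\Delta$, and the Hessians of $f$ along $S=\partial\Delta$ extend to a disk of forms $q$ whose Lagrangian planes are homotopic to those of $\lambda_0$ relative to the boundary.
\end{enumerate}

\subsection{A Normal Form along the Disk}

\begin{lem}\label{lem:normal}
After stabilization, there are fibered coordinates $(x,w,\xi)$, defined for $x$ near $\Delta$ and $(w,\xi)$ small, in which $f=f_\phi(x,w)+Q(\xi)$ for a nondegenerate quadratic form $Q$.
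\end{lem}

\begin{proof}
Along $S$, the fiber Hessian of $f$ has a trivial line bundle as its kernel. Let $V_\pm$ be its positive and negative bundles. We first show that $V_-$ is stably trivial and of constant rank.

Homotopies of compact families of Lagrangian planes lift to generating forms after stabilization \cite{Gir,Lat}. By ($*$), we may therefore assume that $q$ generates exactly the planes of $\lambda_0$. This changes $V_-$ only by a trivial summand, because the kernel has constant rank along the boundary during the homotopy. For $|u|<1$, the plane of $\lambda_0(u)$ is a graph. So $q_{\eta\eta}$ is invertible, and the plane is the graph of $q_{xx}-q_{x\eta}q_{\eta\eta}^{-1}q_{\eta x}$. This matrix has the eigenvalue $-\tan(\pi|u|^2/2)$, which tends to $-\infty$ as $|u|\to1$. Hence the eigenvalue of $q_{\eta\eta}$ that tends to zero is positive. The negative bundle of $q_{\eta\eta}$ thus extends $V_-$ over $\Delta$, as required.

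After stabilizing, both $V_\pm$ are trivial of large rank. The parametric Morse lemma gives $f=g(x,w)+Q(\xi)$ near $S$. The germs of $g$ and $f_\phi$ at each point of $S$ are minimal generating families of the same Legendrian germ, so they differ by a fiber-preserving diffeomorphism \cite[Sections 19--20]{AGV}. That diffeomorphism is unique, since an automorphism of the cubic is increasing in $w$ and preserves its values. The local diffeomorphisms therefore patch together, giving the desired coordinates for $x$ near $\partial\Delta$.

Extend the section $(w,\xi)=0$ arbitrarily to a section $\sigma$ over a neighborhood of $\Delta$. Let $\chi(x)$ vanish near $\partial\Delta$ and be positive on the closure of the set where $\sigma$ was newly defined. Stabilize $f$ by $\zeta_1\zeta_2$, and lift $\sigma$ by setting $\zeta_1=\chi$ and $\zeta_2=-(f\circ\sigma)/\chi$, with $\zeta_2=0$ where $\chi=0$. The stabilized function vanishes on the lifted section, and has no fiber critical points on it over the interior of $\Delta$.

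Over the interior, both $f$ and the model are now fiberwise submersions, so each is the first coordinate in some fibered chart. It remains to extend the transition between these charts from a collar of $\partial\Delta$ to the whole disk. The transition takes values in the group of germs of diffeomorphisms of $(\rr^N,0)$ that preserve the first coordinate. This group retracts to $O(N-1)$, so the obstruction lies in $\pi_{k-1}O(N-1)$. We cancel it by changing the trivialization of $V_+$, whose rank is large.
\end{proof}

\subsection{Performing the Surgery}

Let $\mu>0$ be small. Choose a function $\gamma\geq0$ on $[0,\infty)$ that vanishes beyond $1+\mu^2$ and has $\gamma(0)>1$ and $-1<\gamma'\leq0$. For $t\in[0,1]$, put
\[\phi_t=\phi+t\,b(|v|^2)\gamma(|u|^2),\qquad f_t=f-(\phi_t-\phi)\beta(w)\chi(\xi).\]
Here $b$, $\beta$, and $\chi$ do not depend on $\mu$, and they confine the change to the chart of Lemma~\ref{lem:normal}. The functions $b$ and $\chi$ are bump functions equal to $1$ near $0$, with $b'\leq0$. The function $\beta$ has $\beta'\leq1$ and equals $w$ near $0$. The only critical point of $\phi_t$ is the origin, and $\phi_t(0)$ increases through zero at a single time $t_0$.

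Where $\phi_t\neq\phi$, we have $\phi_t\leq\mu^2-|v|^2$ and $\partial_wf_t\geq w^2-\phi_t$. Fiber critical points in this part of the chart thus have $|w|,|v|\leq\mu$, and then $\partial_\xi f_t=0$ forces $\xi=0$. So within the chart, $f_t$ generates the same set as $f_{\phi_t}$. Since $d\phi_t$ is bounded independently of $\mu$, the modified part stays within $O(\mu)$ of $\Delta$ in $J^1\rr^n$, and it misses the rest of $\leg$. Its two sheets have distinct $z$-coordinates.

Consequently, the fiber critical set of $f_t$ injects into $J^1\rr^n$ for all $t$, and its image is an embedded Legendrian $\leg_t$ for $t\neq t_0$. Take $t_-<t_0<t_+$ close to $t_0$, and set $f'=f_{t_+}$. The union $W$ of the fiber critical sets for $t\in[t_-,t_+]$ is the trace of the surgery on $S$.

\subsection{The Effect on Homology}

Regard the difference functions $\delta_t$ as a single function $\delta$ on $[t_-,t_+]\times E$. Let $\mathcal B=\{\delta<0\}$, with end slices $B_\pm$. In the chart, \eqref{eq:cubic} gives
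\[\delta=\tfrac23\tau^3+2\tau\bigl(\bar w^2-\phi_t(x)\bigr)+|\xi_+|^2-|\xi_-|^2,\qquad\xi_\pm\in\rr^{N-1}.\]
As $t\to t_0$, off-diagonal critical points of $\delta_t$ with values tending to $0$ can accumulate only at the surgery point. This is because the fiber critical set injects into $J^1\rr^n$ and is immersed in $T^*\rr^n$ elsewhere. Hence, for some $\epsilon>0$ and for $t_\pm$ close to $t_0$, the only critical points of $\delta_t$ with values in $[-\epsilon,0)$ are the points $c_t$, for $t>t_0$, at which $\tau=\phi_t(0)^{1/2}$ and all other coordinates vanish. These have index $k+N-1$, and $\partial_t\delta<0$ there.

The set $\{\delta\leq-\epsilon\}$ is a product over $[t_-,t_+]$, and its slice at $t_-$ is a deformation retract of $B_-$. By Morse theory on a manifold with boundary, $\mathcal B$ and $B_+$ arise from this set and from its slice at $t_+$ by attaching the same cell at $c_{t_+}$. Thus $B_+\subset\mathcal B$ is a homotopy equivalence, and $H_*(\mathcal B,B_-)$ is a single $\zz$ in degree $k+N-1$. Since $\HH_j(f_{t_\pm})=\widetilde H_{j+N-1}(B_\pm)$, the sequence of the pair $(\mathcal B,B_-)$ has the form stated in (1).

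The function $\delta$ is Morse-Bott of index $N$ along $W$. Its small negative spheres define a map
\[\Psi:(W,\leg_{t_-})\times S^{N-1}\to(\mathcal B,B_-)\]
that induces $\iota$ at both ends. This proves (2), as $f_t=f$ away from the surgery.

To identify the map out of $\zz$, it suffices to show that $\Psi$ sends the product of the core of the handle with $S^{N-1}$ to a generator. Consider
\[Y=\{u=0,\ \xi_-=0,\ \tau>0\}\cap\mathcal B\]
in the chart. The formula for $\delta$ shows that on $Y$ we have $t>t_0$ and all other coordinates are small. So $Y$ is a closed cooriented submanifold of $\mathcal B$ of codimension $k+N-1$ that misses $B_-$. The core is $\{v=w=\xi=0,\ \phi_t=0\}$, and it is parametrized by $u$. Its negative spheres may be spanned by the $\xi_-$-directions and one more direction, along which $\tau$ and $\phi_t$ increase and $u$ moves radially. They then meet $Y$ transversely in exactly one point, which lies over $u=0$. Their class is therefore a generator, and Theorem~\ref{thm:surgery} is proved. \qed

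\begin{cor}[Connected Sums]\label{cor:sum}
Suppose that the linear-at-infinity families $f_1$ and $f_2$ generate Legendrians with $c_1\geq1$ and $c_2\geq1$ components. Then some Legendrian with $c_1+c_2-1$ components has a linear-at-infinity family with reduced homology $\rH_*(f_1)\oplus\rH_*(f_2)$.
\end{cor}

\begin{proof}
Translate the two families far apart in $\rr^n$, so that the mixed difference functions have no critical points. Stabilize and apply Lemma~\ref{lem:sum}. Then use (A1) and Theorem~\ref{thm:surgery} to attach a $1$-handle at points $p_1$ and $p_2$ of the two Legendrians. Since $\HH_0(f_i)=\zz\,\iota[p_i]\oplus\rH_0(f_i)$, its only effect is to identify the two summands $\zz$.
\end{proof}

\section{An Obstruction in Dimension 3}\label{sec:3d}

In this section, $p$ is an odd prime, $\zz_p$ is the ring of $p$-adic integers, and $\Omega\subset\zz_p$ is the group of $(p-1)$st roots of unity. Reduction mod $p$ maps $\Omega\cup\{0\}$ bijectively to $\ff_p$, and $-1\in\Omega$. Links in $\rr^3$ carry $\zz$-valued Maslov potentials. Their Chekanov-Eliashberg algebras have one invertible variable $t_i$ for each component, and all augmentations are graded.

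\subsection{Lifting Augmentations}

The proof of the next lemma carries out over $\zz_p$ the reduction to Barannikov's normal form \cite{Bar} that underlies Henry and Rutherford's decomposition of the augmentation variety by rulings \cite{HR}.

\begin{lem}[Lifting Lemma]\label{lem:lift}
Every $\ff_p$-valued augmentation of a Legendrian link lifts to a $\zz_p$-valued augmentation that sends each $t_i$ into $\Omega$.
\end{lem}

\begin{proof}
The statement is invariant under stable tame isomorphism, so we may assume that the front is nearly plat. By \cite[Theorem 5.2]{HR}, augmentations over any commutative ring then correspond to A-form Morse complex sequences, which amount to the following data.

Consider strictly triangular differentials $d$ on the graded free module spanned by the strands. At the left end, $d$ pairs the two strands of each cusp. At a crossing of strands $i$ and $i+1$, one requires $d_{i,i+1}=0$ and conjugates $d$ by $P(1+zJ)$. Here $P$ is the transposition, $J$ is the elementary matrix in position $(i,i+1)$, and $z$ is, up to sign, the augmentation of the crossing. Thus $z=0$ unless the crossing has degree $0$. At each right cusp, the corresponding entry $d_{i,i+1}$ must equal a prescribed sign. The exception is one marked cusp on each component, where the entry is any unit; up to sign and inversion, that unit is the value of the variable $t$ of the component.

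Call $\hat d$ a \dfn{pairing} if it matches all the strands in pairs, with one entry in $\Omega$ for each pair and no other nonzero entries. We lift the numbers $z$ from left to right, keeping $d$ in the form $U\hat dU^{-1}$. Here $\hat d$ is a pairing, and $U$ is unipotent, triangular, and of degree $0$ over $\zz_p$. For such a $d$, each entry $d_{i,i+1}=\hat d_{i,i+1}$ lies in $\Omega\cup\{0\}$ and is determined by its reduction. All conditions at crossings and cusps will therefore lift, and the $t_i$ will lie in $\Omega$.

At a crossing, write $(1+zJ)U=U'(1+z'J)$ with $U'_{i,i+1}=0$ and $z'=z+U_{i,i+1}$. The matrix $PU'P$ is again unipotent and triangular. Choose the lift $z$ so that $z'\in\Omega\cup\{0\}$; at a crossing of nonzero degree, $z=z'=0$. It remains to bring the conjugate $d'$ of $\hat d$ by $P(1+z'J)$ to a pairing.

If $z'=0$, then $d'$ is already a pairing. Otherwise, only the strands $i$, $i+1$ and their two partners are involved. If $\hat d$ has $i$ and $i+1$ both as sources or both as targets, then $d'$ contains a $2\times2$ block with entries in $\Omega\cup\{0\}$ and determinant in $\Omega$. Triangular row and column operations make this block monomial. Its entries are then a pivot and, up to sign, the determinant divided by the pivot, and both lie in $\Omega$. If one strand is a source and the other a target, then the image of $d'$ in their plane is spanned by a vector with coordinates in $\Omega\cup\{0\}$. At most one triangular operation in that plane moves this vector to a coordinate axis, and the result is a pairing.
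\end{proof}

\subsection{Proof of Theorem~\ref{thm:knots}}

Suppose that $(\leg,\varepsilon)$ has the stated homology, and let $p$ be an odd prime dividing $m$. Exchanging $k$ with $-k-1$ if necessary, we may assume that $k$ is even and $|k|\geq4$.

Let $C$ be the linearized complex over $\zz_p$. It is the direct sum of a contractible complex and a complex $C_{\min}$ with basis $c,b,a,b',a'$ in degrees $1,k,k+1,-k,-k-1$, where
\[\partial a=mb,\qquad\partial b'=ma'.\]
Setting $t=\varepsilon(t)=\pm1$ and shifting the generators by $\varepsilon$ identifies the Chekanov-Eliashberg algebra with the tensor algebra $T(C)$.

We use homotopy transfer, which holds over any commutative ring \cite{Mar}. In dual form, it provides a differential $\partial$ on the completed tensor algebra $\widehat T(C_{\min})$ with the given linear part, together with a continuous map of differential graded algebras $\widehat T(C_{\min})\to\widehat T(C)$ whose linear part is the inclusion. Let $\lambda$ and $\lambda'$ be the coefficients of $bb'$ and $b'b$ in $\partial c$. Mod $p$, they are coefficients of the map induced on homology by the quadratic part of the original differential.

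\emph{Step 1: The two-copy.} By \cite[Proposition 4.14]{NRSSZ}, the algebra of the two-copy of $\leg$ has generators $t_1^{\pm1},t_2^{\pm1},x,y$, together with a matrix of generators $\mathbf e=(e^{ij})$ for each Reeb chord $e$ of $\leg$. The differential is given by $\partial y=0$, $\partial x=t_1^{-1}yt_2-y$, and
\[\partial\mathbf e=\Phi(\partial e)+Y\mathbf e-(-1)^{|e|}\mathbf eY.\]
Here $\Phi$ is the ring homomorphism with $\Phi(e)=\mathbf e$, and
\[\Phi(t)=\begin{pmatrix}t_1&t_1x\\0&t_2\end{pmatrix},\qquad Y=\begin{pmatrix}0&y\\0&0\end{pmatrix}.\]
Shift the Maslov potential of one copy so that $|e^{12}|=|e|+k$, $|e^{21}|=|e|-k$, $|x|=k$, and $|y|=k-1$. No signs change, since $k$ is even.

Let $\beta:C\to\ff_p$ be the cocycle dual to $b$. Then
\[\bar\rho(\mathbf e)=\begin{pmatrix}\varepsilon(e)&0\\ \beta(e)&\varepsilon(e)\end{pmatrix},\qquad\bar\rho(t_i)=\varepsilon(t)\]
defines an $\ff_p$-valued augmentation of the two-copy.

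\emph{Step 2: One of $\lambda$ and $\lambda'$ is a unit.} The complex linearized at $\bar\rho$ has an increasing filtration with successive quotients
\[\langle x,y\rangle,\qquad C^{12},\qquad C^{11}\oplus C^{22},\qquad C^{21},\]
where each $C^{ij}$ is a shifted copy of $C\otimes\ff_p$. The first page of the spectral sequence is spanned by $x$, $y$, and classes with the following degrees:
\[
\begin{array}{c|ccccc}
&c&b&a&b'&a'\\ \hline
12&k+1&2k&2k+1&0&-1\\
11,\ 22&1&k&k+1&-k&-k-1\\
21&1-k&0&1&-2k&-2k-1
\end{array}
\]

The only class of degree $k-1$ is $y$, and we claim that it is a boundary. The differential of $b^{11}$ is $y$ plus a cycle of $C^{12}$ of degree $k-1$. That cycle bounds in $C^{12}$. No linearized differential of a generator $e^{12}$ contains $y$, since the terms $ye^{22}$ and $e^{11}y$ cancel. This proves the claim, so the homology vanishes in degree $k-1$.

Duality for links over a field gives $\dim LCH_j=\dim LCH_{-j}$ for $|j|\geq2$; see \cite{EES} or \cite[Section 5.1]{NRSSZ}. The homology therefore vanishes in degree $1-k$ as well. The class $c^{21}$ lies in the top quotient, so it must have a nonzero differential. The only classes of degree $-k$ are $(b')^{11}$ and $(b')^{22}$, and their coefficients in the differential of $c^{21}$ are $\lambda$ and $\lambda'$ mod $p$. One of these is therefore a unit.

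\emph{Step 3: The contradiction.} Lift $\bar\rho$ to an augmentation $\rho$ by Lemma~\ref{lem:lift}. Since $\pm1\in\Omega$, we have $\rho(t_1)=\rho(t_2)=\varepsilon(t)$ exactly. Also $\rho(x)=\rho(y)=0$ for degree reasons. Hence $\rho$ is a graded representation of $T(C)$ by $2\times2$ matrices over $\zz_p$ that vanishes on boundaries, where the matrix units $E_{21}$ and $E_{12}$ have degrees $k$ and $-k$.

Elements of $C$ act by strictly lower triangular matrices mod $p$, so any product of two of them is divisible by $p$. Thus $\rho$ extends continuously to $\widehat T(C)$, and we pull it back to $\widehat T(C_{\min})$. By degrees, it kills $c$, $a$, and $a'$, while
\[\rho(b)=uE_{21},\qquad\rho(b')=vE_{12},\qquad u\equiv1,\quad v\equiv0\pmod p.\]
The diagonal entries of the equation $\rho(\partial c)=0$ read
\[uv\,(\lambda+O(uv))=0\qquad\text{and}\qquad uv\,(\lambda'+O(uv))=0.\]
By Step 2, $uv=0$, and so $v=0$. Every word of length at least $2$ now acts by zero. Therefore $0=\rho(\partial a)=muE_{21}$, which is impossible. \qed

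\section{Legendrian Geography}\label{sec:geo}

\subsection{Duality and Compatible Groups}

\begin{proof}[Proof of Theorem~\ref{thm:compatible}]
Let $G^*=GH^*(f)$. Then $G_*\simeq GH_*(f)$ by the universal coefficient theorem, and $G^{n-j}\simeq\HH_j(f)$ by Proposition~\ref{prop:duality}(1). For $j<0$, part (2) of that proposition gives $\HH_j(f)\simeq GH_{j-1}(f)$, which is (C1). By part (3), the class of a point splits off from both $H_0(\leg)$ and $\HH_0(f)$. What remains is an exact sequence
\[\HH_1(f)\to GH_0(f)\to\widetilde H_0(\leg)\to\rH_0(f)\to GH_{-1}(f)\to0,\]
which is (C2).
\end{proof}

To break (C2) into simple pieces, we use a form of the interlacing theorem for invariant factors \cite{Tho}. Write a finitely generated abelian group as $A=\bigoplus_{i\geq1}\zz/a_i$, where $a_i\geq0$, $a_{i+1}\mid a_i$, and almost all $a_i$ equal $1$. Write $B=\bigoplus\zz/b_i$ in the same way.

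\begin{lem}\label{lem:algebra}
If $B$ is a quotient of $A$, then $b_i\mid a_i$ for all $i$. If the kernel is generated by $r\geq1$ elements, then there are groups $A_1,\dots,A_r$ and elements $x_j\in A_j$ with $A\simeq\bigoplus A_j$ and $B\simeq\bigoplus A_j/\langle x_j\rangle$.
\end{lem}

\begin{proof}
The group $mA$ is generated by fewer than $i$ elements exactly when $a_i\mid m$. Since $mB$ is the quotient of $mA$ by a subgroup with $r$ generators, we obtain $a_{i+r}\mid b_i\mid a_i$. Grouping the indices by their residues mod $r$ reduces the lemma to the case $a_{i+1}\mid b_i\mid a_i$, where we need a single element $x$.

Let $e_i$ generate $\zz/a_i$. We construct by induction an element of $\bigoplus_{i\leq l}\zz/a_i$ that is divisible by $b_l$ and has quotient $\bigoplus_{i\leq l}\zz/b_i$. For $l=1$, take $b_1e_1$. The element $x'$ for $l-1$ is divisible by $a_l$, say $x'=a_lz$. Put $e=e_l+z$ and $x=b_le$. With $e$ in place of $e_l$, the new relations in the quotient are $a_le=x'$ and $b_le=0$. These are equivalent to $x'=0$ and $b_le=0$, which completes the induction.
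\end{proof}

\subsection{Building Blocks}

Fix $n\geq2$. We say that a Legendrian in $J^1\rr^n$ \dfn{realizes} a graded group if that group is the reduced homology of one of its linear-at-infinity families. We write $C[j]$ for the group $C$ placed in degree $j$. All groups are finitely generated.

\begin{lem}[Sphere Lemma]\label{lem:sphere}
For every abelian group $C$ and every $j\in\zz$, some Legendrian sphere realizes
\[C[j]\oplus\Free(C)[n+1-j]\oplus\Tors(C)[n-j].\]
\end{lem}

\begin{proof}
Apply Proposition~\ref{prop:saucers} to an injective $D$ with cokernel $C$. The two mixed homologies are $C[1]$ and $\Free(C)[n]\oplus\Tors(C)[n-1]$. Stabilize $f_1$ and $f_2$ by forms of equal rank, with the index of the second exceeding that of the first by $j-1$. This shifts the first group up by $j-1$ and the second down by $j-1$. Form the sum of Lemma~\ref{lem:sum}, and join the two spheres by a $1$-handle. By Theorem~\ref{thm:surgery}, this only identifies the summands $\HH_0(f_1)\simeq\zz$ and $\HH_0(f_2)\simeq\zz$.
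\end{proof}

\begin{lem}[Link Lemma]\label{lem:link}
Let $x\in A$ and $B=A/\langle x\rangle$. Put $\theta=1$ if $x$ has finite order, and $\theta=0$ otherwise. Some two-component link realizes
\[A[0]\oplus\bigl(\Tors(B)\oplus\zz^\theta\bigr)[n]\oplus\Free(B)[n+1].\]
\end{lem}

\begin{proof}
Lift generators of the cyclic summands of $B$ to elements $e_i\in A$. Then $A$ is generated by $x$ and the $e_i$. There is a relation $m_ie_i+\alpha_ix=0$ for each finite summand $\zz/m_i$ of $B$, and one more relation, giving the order of $x$, if $\theta=1$. This is an injective presentation $(D,\alpha)$ in which $D$ is diagonal, has cokernel $B$, and has $\theta$ zero columns. Apply Proposition~\ref{prop:cone}.
\end{proof}

\begin{lem}[Manifold Lemma]\label{lem:manifold}
Each of the following is realized by a connected Legendrian:
\begin{enumerate}
\item $\zz[j]$, for $1\leq j\leq n-1$;
\item $(\zz/m)[j]$, for $m\geq1$ and $2\leq j\leq n-2$;
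\item $(\zz/a)[1]\oplus(\zz/b)[n-1]$, for $n\geq3$, $a\geq0$, $b\geq1$, and $b\mid a$;
\item $(\zz/m)[1]$, for $n=2$ and $m\geq1$.
\end{enumerate}
\end{lem}

\begin{proof}
For (1), apply Lemma~\ref{lem:cubic} to a round $L_\phi=S^j\times D^{n+1-j}$. The spheres $S^j\times\mathrm{pt}$ and $\mathrm{pt}\times S^{n-j}$ in its boundary are admissible by (A2). So is any sphere formed by tubing together disjoint admissible spheres, since a connected sum of stable framings that extend over disks again extends over a disk.

For (2), tube together $m$ parallel copies of $S^j\times\mathrm{pt}$ and apply Theorem~\ref{thm:surgery}. The sphere has codimension at least $2$, so the Legendrian stays connected.

For (3), let $L=L_\phi$ be the boundary connected sum of $S^1\times D^n$ and $S^{n-1}\times D^2$. Its boundary contains spheres $P=\mathrm{pt}\times\partial D^n$ and $P'=S^{n-1}\times\mathrm{pt}$, with dual circles $\gamma$ and $\gamma'$. The reduced homology of $L$ is freely generated by $\gamma$ and $P'$, while $\gamma'$ and $P$ bound in $L$.

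The complement of $P\cup P'$ in $\partial L$ is connected, so we can slide $P$ over $P'$ a total of $b$ times. This gives an admissible nonseparating sphere $S$ in the class $P+bP'$. Surgery on $S$ realizes $\zz[1]\oplus(\zz/b)[n-1]$, which settles the case $a=0$. For $a>0$, the class $a\gamma-(a/b)\gamma'$ has intersection number zero with $S$, so it is represented by an embedded circle disjoint from $S$. This circle has an admissible framing, because $\pi_1SO(n-1)\to\pi_1SO$ is onto. Surgery on it turns $\zz[1]$ into $(\zz/a)[1]$. Neither surgery disconnects the Legendrian.

For (4), take a standard solid torus $L_\phi\subset\rr^3$. On its boundary, take a curve that runs $m$ times along the longitude and $m+1$ times along the meridian. The surface framing has even self-linking number $\pm m(m+1)$, so the stable framing extends over a disk. Surgery on this curve gives a sphere that realizes $(\zz/m)[1]$.
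\end{proof}

\subsection{Integral Geography}

\begin{proof}[Proof of Theorem~\ref{thm:geography}]
A linear-at-infinity family over $\rr^n$ is linear for all large $x$. It can therefore be transplanted into a chart of $M$, and by Mayer-Vietoris its groups do not change. So we may take $M=\rr^n$.

Let $G^*$ be $c$-compatible. Put $H_0=A$ and $H_j=G^{n-j}$ for $j\neq0$, and let $F_j$ and $T_j$ be the free and torsion parts of $H_j$. By Proposition~\ref{prop:duality}, it suffices to realize $H_*$ with $c$ components. By Corollary~\ref{cor:sum}, it suffices to split $H_*$ into building blocks, of which exactly $c-1$ are two-component links and the rest are connected.

\emph{The outer degrees.} Condition (C1) says that $H_j\simeq F_{n+1-j}\oplus T_{n-j}$ for $j<0$. Apply Lemma~\ref{lem:sphere} to $C=H_j$ for each $j<0$. This accounts for all negative degrees, for $F_i$ with $i\geq n+2$, and for $T_i$ with $i\geq n+1$.

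\emph{Degree zero.} With $B=F_{n+1}\oplus T_n$, condition (C2) is an exact sequence
\[H_1\to F_n\oplus T_{n-1}\to\zz^{c-1}\to A\to B\to0.\]
The kernel of $\zz^{c-1}\to A$ is free of rank $d=c-1-\rk A+\rk B$. Hence $F_n\simeq\zz^d\oplus F'$, and $I=F'\oplus T_{n-1}$ is a quotient of $H_1$.

If $c=1$, then $A\simeq B$ and $d=0$, and we use Lemma~\ref{lem:sphere} with $C=A$ and $j=0$. If $c>1$, apply Lemma~\ref{lem:algebra} with $r=c-1$, and take the $c-1$ links that Lemma~\ref{lem:link} assigns to the pairs $(A_j,x_j)$. A count of ranks shows that exactly $d$ of the $x_j$ have finite order. In either case, we have accounted for $H_0$, $F_{n+1}$, $T_n$, and the summand $\zz^d$ of $F_n$.

\emph{The inner degrees.} It remains to realize $H_1,\dots,H_{n-1}$ and $F'[n]$ by connected blocks. Suppose first that $n\geq3$. By Lemma~\ref{lem:algebra}, we can write $H_1=\bigoplus\zz/a_i$ and $I=\bigoplus\zz/b_i$ with $b_i\mid a_i$. When $b_i>0$, use Lemma~\ref{lem:manifold}(3). When $b_i=0$, we also have $a_i=0$, and we use the block $\zz[1]\oplus\zz[n]$ from Lemma~\ref{lem:sphere}. This accounts for $H_1$, $T_{n-1}$, and $F'$. The remaining groups $F_2,\dots,F_{n-1}$ and $T_2,\dots,T_{n-2}$ come from parts (1) and (2) of Lemma~\ref{lem:manifold}.

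If $n=2$, then $\rk F_1\geq\rk F'$. We use $\rk F'$ copies of the block $\zz[1]\oplus\zz[2]$ from Lemma~\ref{lem:sphere}, and we obtain the rest of $H_1$ from parts (1) and (4) of Lemma~\ref{lem:manifold}.
\end{proof}

\end{document}
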